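\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\Rd}{{\mathbb R}^d}

\begin{document}

\title[A short proof of weighted stability]{A Short Proof of the Stability Theorem for Localized Integral Operators on Weighted $L^p$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{47G10, 45P05, 47B38, 46E30}

\keywords{Integral operator, stability, Muckenhoupt weight, commutator, Neumann series}

\begin{abstract}
Rim, Shin and Sun proved that, for a localized integral operator $T$ and a complex number $z$, stability of $zI-T$ on $L^p_w$ depends neither on the exponent $1\le p<\infty$ nor on the Muckenhoupt $A_p$-weight $w$. In this paper, we give a short and elementary proof, which consists of one commutator estimate and one Neumann series. It requires only that the kernel have an integrable radially decreasing majorant, so the H\"older regularity and the mild singularity assumed in the original theorem can be dropped.
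\end{abstract}

\maketitle

\section{Introduction}

Write $|x|:=\max_{1\le i\le d}|x_i|$ for $x\in\Rd$, and call a nonnegative function on $\Rd$ {\em radially decreasing} if it is a nonincreasing function of $|x|$. The operators studied in this paper have the form
\begin{equation}\label{T.def}
Tf(x):=\int_{\Rd}K(x,y)f(y)\,dy,
\end{equation}
where the kernel $K$ is measurable and its radially decreasing majorant $r_K(x):=\sup_{|y-y'|\ge|x|}|K(y,y')|$ satisfies
\begin{equation}\label{decay.eq}
\|r_K\|_1<\infty .
\end{equation}
Examples are the Bessel potentials of positive order, and the operators obtained from them by multiplying the kernel by any bounded measurable function.

\smallskip

Let $1\le p<\infty$. A positive locally integrable function $w$ is an {\em $A_p$-weight} when
\begin{equation}\label{ap.def}
A_p(w):=\sup_{{\rm cubes}\ Q}\Big(\frac1{|Q|}\int_Q w\Big)\Big(\frac1{|Q|}\int_Q w^{-1/(p-1)}\Big)^{p-1}<\infty,
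\end{equation}
the last factor being read as $\|1/w\|_{L^\infty(Q)}$ for $p=1$ \cite{stein93}. The space $L^p_w$ is normed by $\|f\|_{p,w}:=(\int_{\Rd}|f|^pw)^{1/p}$. A bounded operator $A$ on $L^p_w$ has {\em stability} on that space if, for some constant $C$,
\begin{equation}\label{stability.def}
\|f\|_{p,w}\le C\|Af\|_{p,w}\quad\text{for all } f\in L^p_w .
\end{equation}
Our purpose is to give a short proof of the following result.

\begin{thm}\label{main.thm}
Suppose that $K$ satisfies \eqref{decay.eq}, and define $T$ by \eqref{T.def}. Let $z\in\CC$, $1\le p,q<\infty$, $w$ be an $A_p$-weight, and $v$ be an $A_q$-weight. Then stability of $zI-T$ on $L^p_w$ implies its stability on $L^q_v$.
\end{thm}

Rim, Shin and Sun \cite[Theorem 1.1]{rss12} obtained this conclusion for kernels that satisfy both \eqref{decay.eq} and
\begin{equation}\label{extra.eq}
\sup_{0<\delta\le1}\delta^{-\alpha}\big(\|r_{\omega_\delta(K)}\|_1+\|r_K\chi_{|\cdot|\le\delta}\|_1\big)<\infty
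\end{equation}
for some $\alpha\in(0,1]$, where $\omega_\delta(K)$ is a modulus of continuity of $K$ away from the diagonal. Theorem \ref{main.thm} therefore contains their theorem. Its predecessors are the unweighted result of Shin and Sun \cite{ss09} and the weighted result of Sun \cite{sun11} for infinite matrices. Fang, Shin and Tao \cite{fst23} extended the theorem in \cite{rss12} to spaces of homogeneous type, again for kernels with H\"older regularity and mild singularity. We have not found the statement under \eqref{decay.eq} alone in the literature. For invertibility in place of stability, Kurbatov \cite[Corollary 5.4.8]{kurbatov99} proved independence of the exponent on unweighted spaces without any regularity of the kernel, and a weighted Wiener's lemma can be found in \cite{fss14}.

\smallskip

In \cite{rss12}, the operator $T$ is replaced by its Haar discretization at level $n$. Changing the exponent or the weight at that level costs a power of $2^n$, which has to be offset by the discretization error $O(2^{-n\alpha})$. Only small changes are possible, and the theorem is reached by iterating three perturbation lemmas. These rest on discrete Muckenhoupt weights, the Beurling algebra, and quantitative consequences of the reverse H\"older and John--Nirenberg inequalities.

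None of these tools is needed here. We truncate the kernel to write $T=S+R$, and we invert $zI-R$ instead of treating $R$ as an error. The exact identity
\begin{equation}\label{identity.eq}
(zI-T)(zI-R)^{-1}S=S(zI-R)^{-1}(zI-T)
\end{equation}
reduces the problem to locally bounded functions. For these, a commutator estimate carries stability from $L^p_w$ to $L^q_v$ in a single step. The cost of changing the local norm no longer matters, because no error term is left to compete with it.

Both ingredients have a history. Commuting with slowly varying cutoffs is Sj\"ostrand's method \cite{sjostrand95}. It was applied to stability in \cite{ss09} and adapted to Muckenhoupt weights in \cite{sun11,rss12}. In particular, our inequality \eqref{pointwise.eq}, with its normalization and its division into near and far cubes, is a continuous version of an estimate for matrices in \cite[Proposition 2.8 and proof of Claim 1]{rss12}. Splitting off a small part of a kernel and inverting it by a Neumann series goes back to Schmidt \cite{schmidt07}. Related reductions are used for Wiener's lemma with rough kernels in \cite{kurbatov99,bb15}.

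\smallskip

Section \ref{preliminary.section} contains a standard weighted convolution inequality, the case $z=0$, and the truncation of $T$. Theorem \ref{main.thm} is proved in Section \ref{stability.section}. No result from the works cited above is used in the proofs.

\smallskip

As for notation, $Q(x,t):=\{y:|y-x|\le t\}$; $\chi_t$ is the characteristic function of $Q(0,t)$; $w(Q):=\int_Qw$; $b_K$ is the function on $(0,\infty)$ with $b_K(|x|)=r_K(x)$; and $C$ is a finite constant whose value may change from line to line.

\section{Preliminary}\label{preliminary.section}

Throughout this section, $1\le p<\infty$, $w$ is an $A_p$-weight, and $K$ satisfies \eqref{decay.eq}. In the first subsection we show that $T$ is bounded on $L^p_w$ and never has stability there. In the second we construct one small function that controls both the truncation of $T$ and its commutators with cutoffs.

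\subsection{Boundedness of localized integral operators}

We need two properties of $w$. By \eqref{ap.def} and H\"older's inequality,
\begin{equation}\label{average.eq}
\Big(\frac1{|Q|}\int_Q|f|\Big)^p\le\frac{A_p(w)}{w(Q)}\int_Q|f|^pw
\end{equation}
for all cubes $Q$ and measurable functions $f$. Taking $Q=Q(x,5t)$ and letting $f$ be the characteristic function of $Q(x,t)$, we obtain the doubling property
\begin{equation}\label{doubling.eq}
w(Q(y,t))\le w(Q(x,5t))\le5^{dp}A_p(w)\,w(Q(x,t))\quad\text{if }|x-y|\le4t .
\end{equation}
They have the following well-known consequence, cf. \cite[Proposition 2.1]{rss12}.

\begin{prop}\label{convolution.prop}
There is a constant $C$, depending only on $d$, $p$ and $A_p(w)$, such that
\begin{equation}\label{convolution.eq}
\big\|h*|f|\big\|_{p,w}\le C\|h\|_1\|f\|_{p,w}
\end{equation}
for all integrable radially decreasing functions $h$ and all $f\in L^p_w$.
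\end{prop}

\begin{proof}
By \eqref{average.eq} and \eqref{doubling.eq},
$$
\Big(\frac{\chi_t*|f|(x)}{\|\chi_t\|_1}\Big)^p\le C\int_{|x-y|\le t}\frac{|f(y)|^pw(y)}{w(Q(y,t))}\,dy .
$$
Integration against $w(x)\,dx$ proves \eqref{convolution.eq} for $h=\chi_t$. In general $h=\int_0^\infty\chi_{\{h>\lambda\}}\,d\lambda$, and each set $\{h>\lambda\}$ is, up to a null set, a cube centered at the origin. Minkowski's integral inequality finishes the proof.
\end{proof}

Thus for $f\in L^p_w$ the integral \eqref{T.def} converges absolutely almost everywhere, and $T$ is bounded on $L^p_w$.

\begin{cor}\label{zero.cor}
The operator $T$ does not have stability on $L^p_w$.
\end{cor}

\begin{proof}
The functions $f_n(y):=e^{iny_1}\chi_1(y)$, $n\ge1$, all have the same positive norm. By the Riemann--Lebesgue lemma, $Tf_n\to0$ almost everywhere. Since $|Tf_n|\le r_K*\chi_1\in L^p_w$, dominated convergence gives $\|Tf_n\|_{p,w}\to0$.
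\end{proof}

\subsection{Truncation of localized integral operators}

By \eqref{decay.eq}, $b_K(t)$ is finite for $t>0$ and tends to zero as $t\to\infty$. For $N\ge4$, define the radially decreasing function
$$
\rho_N:=N^{-1/2}r_K+r_K\chi_{1/N}+\min\big(r_K,b_K(\sqrt N)\big).
$$
Each of the three terms is at most $r_K$ and tends to zero almost everywhere, so
\begin{equation}\label{small.eq}
\lim_{N\to\infty}\|\rho_N\|_1=0 .
\end{equation}
The third term equals $r_K(x)$ when $|x|\ge\sqrt N$. Using the first term for the remaining $x$, we see that
\begin{equation}\label{lipschitz.eq}
\min(|x|/N,1)\,r_K(x)\le\rho_N(x).
\end{equation}

Let $S_N$ be the integral operator whose kernel is $K(x,y)$ for $1/N\le|x-y|\le N/2$ and zero elsewhere, and put $R_N:=T-S_N$. Since $N/2\ge\sqrt N$, we have $r_K(x)\le\rho_N(x)$ both for $|x|<1/N$ and for $|x|>N/2$. Hence
\begin{equation}\label{truncation.eq}
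|S_Nf|\le b_K(1/N)\,\chi_{N/2}*|f|\quad\text{and}\quad|R_Nf|\le\rho_N*|f| .
\end{equation}

\section{Stability of localized integral operators}\label{stability.section}

Let $T,z,p,q,w,v$ be as in Theorem \ref{main.thm}, and set $A:=zI-T$. For $N\ge4$ and $x\in\Rd$, define a cutoff $\psi_x$ and a local average of a measurable function $u$ by
$$
\psi_x(y):=\max\Big(1-\frac{|x-y|}N,0\Big),\qquad
E_Nu(x):=\frac{\|\psi_xu\|_{p,w}}{w(Q(x,N))^{1/p}} .
$$
Note that $E_Nu$ increases with $|u|$. As $0\le\psi_x\le1$ and $\psi_x$ vanishes outside $Q(x,N)$, we have
\begin{equation}\label{sandwich.eq}
\|\psi_xu\|_1\le CN^dE_Nu(x)\quad\text{and}\quad E_Nu(x)\le\sup_{Q(x,N)}|u|,
\end{equation}
where the first inequality follows from \eqref{average.eq}, with $C=2^dA_p(w)^{1/p}$.

The proof of Theorem \ref{main.thm} rests on one lemma, which is the desired inequality with functions replaced by their local averages.

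\begin{lem}\label{local.lem}
Suppose that $A$ has stability on $L^p_w$. Then there is a constant $C$ such that, for all sufficiently large $N$,
\begin{equation}\label{local.eq}
\|E_Nu\|_{q,v}\le C\|E_N(Au)\|_{q,v}
\end{equation}
whenever $u$ and $E_Nu$ both belong to $L^q_v$.
\end{lem}

We first deduce the theorem, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem \ref{main.thm}]
Suppose that $A$ has stability on $L^p_w$. Then $z\ne0$ by Corollary \ref{zero.cor}. By \eqref{small.eq} and Proposition \ref{convolution.prop}, we may fix $N$ so large that Lemma \ref{local.lem} applies and convolution with $\rho_N$ has norm at most $|z|/2$ on $L^q_v$. In the rest of this proof, constants may depend on $N$. Write $S=S_N$ and $R=R_N$. By \eqref{truncation.eq}, both $S$ and
$$
B:=(zI-R)^{-1}=\sum_{j=0}^\infty z^{-j-1}R^j
$$
are bounded on $L^q_v$.

For every $\varphi\in L^q_v$ we have
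\begin{equation}\label{smoothing.eq}
|S\varphi|\le CE_N\varphi\quad\text{and}\quad
\big\|E_N(\chi_{N/2}*|\varphi|)\big\|_{q,v}\le C\|\varphi\|_{q,v}.
\end{equation}
The first estimate follows from \eqref{truncation.eq} and \eqref{sandwich.eq}, because $\psi_x\ge1/2$ on $Q(x,N/2)$. The second follows from Proposition \ref{convolution.prop}, because $E_N(\chi_{N/2}*|\varphi|)\le\chi_{2N}*|\varphi|$ by \eqref{sandwich.eq}.

Now take $f\in L^q_v$, and put $g:=Af$ and $u:=BSf\in L^q_v$. Since $A=B^{-1}-S$, we have $Bg=f-u$ and $Au=Sf-Su$. That is,
\begin{equation}\label{decomposition.eq}
f=Bg+u\quad\text{and}\quad Au=SBg,
\end{equation}
the second equality being \eqref{identity.eq}. Convolutions of nonnegative functions commute, so \eqref{truncation.eq} and the series for $B$ give
$$
|u|\le C\chi_{N/2}*F,\quad\text{where }
F:=\sum_{j=0}^\infty|z|^{-j-1}\underbrace{\rho_N*\cdots*\rho_N}_{j\ {\rm times}}*|f|\in L^q_v .
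$$
Hence $E_Nu\in L^q_v$ by \eqref{smoothing.eq}, and Lemma \ref{local.lem} applies to $u$. Combining it with \eqref{smoothing.eq}, \eqref{decomposition.eq} and the bound $|SBg|\le C\chi_{N/2}*|Bg|$, we get
$$
\|Su\|_{q,v}\le C\|E_Nu\|_{q,v}\le C\|E_N(SBg)\|_{q,v}\le C\|Bg\|_{q,v}\le C\|g\|_{q,v}.
$$
Finally, $f=Bg+BSf=Bg+BSBg+BSu$ by \eqref{decomposition.eq}. Therefore $\|f\|_{q,v}\le C\|g\|_{q,v}$, which is the stability of $A$ on $L^q_v$.
\end{proof}

\subsection{Proof of Lemma \ref{local.lem}}

In this proof, constants are independent of $N$, $u$, $x$ and $y$. Let $u$ and $E_Nu$ belong to $L^q_v$. Then $\psi_xu\in L^p_w$ for almost every $x$, and we fix such a point. We have
\begin{equation}\label{commute.eq}
A(\psi_xu)=\psi_xAu+T_xu,
\end{equation}
where $T_xu:=\psi_xTu-T(\psi_xu)$. By \eqref{lipschitz.eq}, the kernel of the commutator $T_x$ satisfies
\begin{equation}\label{kernel.eq}
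\big|(\psi_x(\xi)-\psi_x(\eta))K(\xi,\eta)\big|\le\rho_N(\xi-\eta).
\end{equation}

For every $\eta\in\Rd$ we have $\int_{\Rd}\psi_y(\eta)\,dy=c_dN^d$, where $c_d>0$ depends only on $d$. By Fubini's theorem,
$$
T_xu=\frac1{c_dN^d}\int_{\Rd}T_x(\psi_yu)\,dy
$$
almost everywhere, since $\rho_N*|u|$ belongs to $L^q_v$ and so is finite almost everywhere. We apply \eqref{stability.def} to $\psi_xu$, use \eqref{commute.eq} and Minkowski's integral inequality, and divide by $w(Q(x,N))^{1/p}$. The result is
\begin{equation}\label{localized.eq}
E_Nu(x)\le CE_N(Au)(x)+CN^{-d}\int_{\Rd}J(x,y)\,dy,
\end{equation}
where $J(x,y):=w(Q(x,N))^{-1/p}\|T_x(\psi_yu)\|_{p,w}$.

If $|x-y|\le4N$, then \eqref{kernel.eq}, Proposition \ref{convolution.prop} and \eqref{doubling.eq} give
$$
J(x,y)\le C\|\rho_N\|_1\frac{\|\psi_yu\|_{p,w}}{w(Q(x,N))^{1/p}}\le C\|\rho_N\|_1E_Nu(y).
$$

If $|x-y|>4N$, then $\psi_x\psi_y=0$, so $T_x(\psi_yu)=\psi_xT(\psi_yu)$ vanishes outside $Q(x,N)$. Moreover $|\xi-\eta|\ge|x-y|/2$ for $\xi\in Q(x,N)$ and $\eta\in Q(y,N)$. Thus \eqref{kernel.eq} and \eqref{sandwich.eq} give
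$$
J(x,y)\le\rho_N\Big(\frac{x-y}2\Big)\|\psi_yu\|_1\le CN^d\rho_N\Big(\frac{x-y}2\Big)E_Nu(y).
$$

Inserting these two bounds into \eqref{localized.eq}, we obtain
\begin{equation}\label{pointwise.eq}
E_Nu\le CE_N(Au)+Ch_N*E_Nu\quad\text{almost everywhere},
\end{equation}
where $h_N:=N^{-d}\|\rho_N\|_1\chi_{4N}+\rho_N(\cdot/2)$. The function $h_N$ is radially decreasing, and $\|h_N\|_1=(8^d+2^d)\|\rho_N\|_1$. Hence Proposition \ref{convolution.prop}, now applied on $L^q_v$, yields
$$
\|E_Nu\|_{q,v}\le C\|E_N(Au)\|_{q,v}+C\|\rho_N\|_1\|E_Nu\|_{q,v}.
$$
By \eqref{small.eq}, $C\|\rho_N\|_1\le1/2$ for all sufficiently large $N$. Since $\|E_Nu\|_{q,v}$ is finite, the last term can then be absorbed into the left-hand side, and \eqref{local.eq} follows. \qed

\begin{thebibliography}{99}

\bibitem{bb15} I. Belti\c t\u a and D. Belti\c t\u a, Inverse-closed algebras of integral operators on locally compact groups, {\em Ann. Henri Poincar\'e}, {\bf 16}(2015), 1283--1306.

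\bibitem{fss14} Q. Fang, C. E. Shin and Q. Sun, Wiener's lemma for singular integral operators of Bessel potential type, {\em Monatsh. Math.}, {\bf 173}(2014), 35--54.

\bibitem{fst23} Q. Fang, C. E. Shin and X. Tao, Stability for localized integral operators on weighted spaces of homogeneous type, {\em Math. Nachr.}, {\bf 296}(2023), 650--674.

\bibitem{kurbatov99} V. G. Kurbatov, {\em Functional Differential Operators and Equations}, Kluwer Academic Publishers, 1999.

\bibitem{rss12} K. S. Rim, C. E. Shin and Q. Sun, Stability of localized integral operators on weighted $L^p$ spaces, {\em Numer. Funct. Anal. Optim.}, {\bf 33}(2012), 1166--1193. Statement numbers refer to arXiv:1107.1818.

\bibitem{schmidt07} E. Schmidt, Zur Theorie der linearen und nichtlinearen Integralgleichungen II, {\em Math. Ann.}, {\bf 64}(1907), 161--174.

\bibitem{ss09} C. E. Shin and Q. Sun, Stability of localized operators, {\em J. Funct. Anal.}, {\bf 256}(2009), 2417--2439.

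\bibitem{sjostrand95} J. Sj\"ostrand, Wiener type algebras of pseudodifferential operators, {\em S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles, 1994--1995}, Exp. No. IV, \'Ecole Polytechnique, Palaiseau, 1995.

\bibitem{stein93} E. M. Stein, {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{sun11} Q. Sun, Wiener's lemma for infinite matrices II, {\em Constr. Approx.}, {\bf 34}(2011), 209--235.

\end{thebibliography}

\end{document}
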